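\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\def\endpf{\hbox{\vrule height1.5ex width.5em}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\p}{\partial}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf On the rigidity problem of Clozel-Ullmo and Mok for nonsymmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small Let $D,\Omega_1,\cdots,\Omega_m$ be bounded strongly pseudoconvex domains in $\CC^n$, $n\geq 2$. We consider germs of holomorphic maps from $D$ to $\Omega_1\times\cdots\times\Omega_m$, with components of full rank, such that a positive combination of the pulled back Bergman $(p,p)$-forms equals the Bergman $(p,p)$-form of $D$. For simply connected domains with real analytic boundaries we prove, for every $p$, that each component extends to a biholomorphism. This was known for $p=1$ and equal domains. For the Bergman measure, and for the Bergman metric with equal domains, we obtain the same conclusion for smooth boundaries and arbitrary topology. We also prove that a measure-preserving correspondence between quotients of arbitrary bounded domains is modular.}
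\end{abstract}

\section{Introduction}

A correspondence on a quotient of a bounded domain $D$ lifts locally to a finite collection of holomorphic maps into $D$. When the correspondence preserves an invariant form, the pullbacks of the form by these maps add up to a multiple of the form. Clozel-Ullmo \cite{CU} met this identity in their work on the commutants of Hecke correspondences, and asked whether it forces the correspondence to be modular. For irreducible bounded symmetric domains the question was answered in \cite{CU} \cite{Mo1} \cite{Mo3} for the metric, and in \cite{CU} and by Mok-Ng \cite{MN} for the measure. Mok \cite{Mo2} posed the local problem for $(p,p)$-forms. Yuan \cite{Yu1} solved it for balls, extending \cite{YZ}, and for domains of higher rank when $p$ is large. For the compact dual problem see \cite{FHX}.

\medskip

Much less is known without symmetry. For a single map, Chan-Yuan \cite{CY} showed that preserving the $p$-th power of a K\"ahler form with $p<n$ amounts to being an isometry, and local Bergman isometries have recently been studied by Ebenfelt-Treuer-Xiao \cite{ETX} and Yuan \cite{Yu2}. For sums of pullbacks, the closest result is Theorem 1.6 of \cite{Yu2}. It treats the case $p=1$, for maps from a simply connected strongly pseudoconvex domain with real analytic boundary into its own Cartesian powers. The questions on $(p,p)$-forms and volume forms are left for further investigation in Section 5 of that paper.

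\medskip

We solve the problem for every $p$ on the class of domains considered in \cite{Yu2}. For the metric and for the measure we remove both the real analyticity and the simple connectivity. For measure-preserving correspondences we remove every assumption on the bounded domain.

\medskip

The difficulty lies in continuing the germs. For $p=1$ one has a sum of potentials, to which the extension theorems of Calabi \cite{Ca} and Mok \cite{Mo3} apply. There is no such potential equation for $p\geq 2$. On symmetric domains, \cite{MN} and \cite{Yu1} pass to unit sphere bundles in exterior powers of the tangent bundles and apply Huang's algebraicity theorem \cite{Hu}. We work with the sphere bundles of \cite{Yu1}, but in our setting they need not be algebraic, nor pseudoconvex. What we use instead is that they shrink to the zero section at the boundary. Together with the maximum principle, this shows that the graph of the germ satisfies a full system of holomorphic equations which are smooth up to the boundary. The graph then continues to a boundary point, where a comparison of blow-up rates produces local CR equivalences. When the boundary is only smooth, these equivalences are propagated by a trace argument.

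\section{Background and main theorems}

Let $K_\Omega(z,w)$ be the Bergman kernel of a bounded domain $\Omega\subset\CC^n$, and let
$$\omega_\Omega=\sqrt{-1}\,\p\bar\p\log K_\Omega(z,z),\qquad \mu_\Omega=K_\Omega(z,z)\,dV$$
be the Bergman metric and the Bergman measure. We regard $\mu_\Omega$ as an $(n,n)$-form. Both forms are invariant under biholomorphisms. Throughout, $\theta_\Omega$ stands either for $\omega^p_\Omega$ with a fixed $1\leq p\leq n$, or for $\mu_\Omega$, in which case we put $p=n$.

Let $D,\Omega_1,\cdots,\Omega_m\subset\CC^n$, $n\geq 2$, be bounded strongly pseudoconvex domains with $C^\infty$ boundaries, and let $U\subset D$ be a connected open set. We consider holomorphic maps
$$F=(F_1,\ldots,F_m):U\rightarrow\Omega_1\times\cdots\times\Omega_m$$
such that each $F_j$ has rank $n$ at some point and
\begin{equation}\label{preserving}
\theta_D=\sum_{j=1}^m\lambda_jF_j^*\theta_{\Omega_j}\quad\text{on }U
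\end{equation}
for positive constants $\lambda_j$.

\begin{theorem}\label{main1}
Suppose that $D,\Omega_1,\cdots,\Omega_m$ are simply connected and have real analytic boundaries. Let $F$ satisfy (\ref{preserving}) with $\theta=\omega^p$, $1\leq p\leq n$. Then each $F_j$ extends to a biholomorphism from $D$ onto $\Omega_j$, and $\sum_j\lambda_j=1$.
\end{theorem}

In the second theorem the boundaries are only smooth and the topology is arbitrary. Write $\Delta_\Omega=\{(z,z):z\in\p\Omega\}$.

\begin{theorem}\label{main2}
Let $F$ satisfy (\ref{preserving}), and assume one of the following:
\begin{enumerate}
\item[(a)] $\theta=\mu$;
\item[(b)] $\theta=\omega$ and $\Omega_1=\cdots=\Omega_m=D$;
\item[(c)] $\theta=\omega^p$, $1\leq p\leq n$, and for each $\Omega\in\{D,\Omega_1,\cdots,\Omega_m\}$ the kernel $K_\Omega$ has no zero on $(\overline\Omega\times\overline\Omega)\setminus\Delta_\Omega$.
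\end{enumerate}
Then each $F_j$ extends to a biholomorphism from $D$ onto $\Omega_j$, and $\sum_j\lambda_j=1$.
\end{theorem}

The condition on the kernel in (c) holds for all sufficiently small smooth perturbations of the ball \cite{GK}.

\medskip

We turn to correspondences. Let $D_1,D_2\subset\CC^n$, $n\geq 1$, be arbitrary bounded domains. Let $\Gamma_i\subset{\rm Aut}(D_i)$ act freely and properly discontinuously, and put $X_i=D_i/\Gamma_i$. A correspondence is an irreducible closed analytic subvariety $Y\subset X_1\times X_2$ whose two projections are proper, finite and surjective. Over a small generic open subset of $X_1$ it is the union of the graphs of maps $\phi_1,\ldots,\phi_m$. We call $Y$ measure-preserving if
\begin{equation}\label{measure}
\sum_{j=1}^m\phi_j^*\mu_{D_2}=\lambda\,\mu_{D_1}
\end{equation}
there, for a constant $\lambda>0$. We call $Y$ modular if it is the image of the graph of a biholomorphism $g:D_1\rightarrow D_2$ such that $g\Gamma_1g^{-1}$ and $\Gamma_2$ are commensurable.

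\begin{theorem}\label{main3}
Every measure-preserving correspondence $Y\subset X_1\times X_2$ is modular, and $\lambda=m$.
\end{theorem}

For a lattice in an irreducible bounded symmetric domain this is the theorem of \cite{CU} and \cite{MN}. Theorem \ref{main3} requires no pseudoconvexity, no boundary regularity and no finiteness of volume.

\medskip

The proofs of the first two theorems rely on the following known results. For a bounded strongly pseudoconvex domain $\Omega$ with smooth boundary, fix a defining function $\varrho$ that is positive in $\Omega$, with $-\varrho$ strictly plurisubharmonic near $\overline\Omega$.

\begin{theorem}\label{kernel}
(Kerzman \cite{Ke}, Fefferman \cite{Fe}, Boutet de Monvel-Sj\"ostrand \cite{BS})
\begin{enumerate}
\item[(i)] $K_\Omega$ is smooth on $(\overline\Omega\times\overline\Omega)\setminus\Delta_\Omega$.
\item[(ii)] As $z\rightarrow\p\Omega$, one has
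$$\theta_\Omega=(1+o(1))\,c\,(-\sqrt{-1}\,\p\bar\p\log\varrho)^p$$
in the sense of Hermitian forms on $\wedge^p\CC^n$. The constant $c>0$ does not depend on $\Omega$.
\item[(iii)] There is $\delta>0$ such that $K_\Omega(z,w)\neq 0$ whenever $(z,w)\in(\overline\Omega\times\overline\Omega)\setminus\Delta_\Omega$ and $|z-w|<\delta$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) are read off from the leading term of the asymptotic expansion of the kernel. The next statement combines the reflection principle \cite{Le} \cite{Pi1} with the continuation theorems of \cite{NS} and, in the spherical case, \cite{Al}.

\begin{theorem}\label{NS}
(Lewy, Pinchuk, Nemirovski-Shafikov) Let $D,\Omega\subset\CC^n$, $n\geq2$, be simply connected bounded strongly pseudoconvex domains with real analytic boundaries. Every smooth CR diffeomorphism between connected open pieces of $\p D$ and $\p\Omega$ extends to a biholomorphism from $D$ onto $\Omega$.
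\end{theorem}

\begin{theorem}\label{Pin}
(Pinchuk \cite{Pi2}) A proper holomorphic self-map of a smoothly bounded strongly pseudoconvex domain in $\CC^n$, $n\geq 2$, is an automorphism.
\end{theorem}

\section{Analytic extension}

In this section $F$ is any solution of (\ref{preserving}). Put $\Omega_0=D$ and $\lambda_0=-1$, and write $K_k,\theta_k,\varrho_k$ for the objects attached to $\Omega_k$. Let $\Pi=\Omega_0\times\cdots\times\Omega_m$, with points $Z=(Z_0,\ldots,Z_m)=(z,Z')$ and projections $\pi_k(Z)=Z_k$.

If $\theta=\omega^p$, let $G_k(z,w)$ be the $p$-th exterior power of the matrix $\big(\p_{z_a}\p_{\bar w_b}\log K_k(z,w)\big)$. If $\theta=\mu$, let $G_k=K_k$. In both cases $K_k^{2p}G_k$ is a polynomial in $K_k$ and its derivatives, and Theorem \ref{kernel} (ii) gives
\begin{equation}\label{lower}
G_k(z,z)\geq \frac{c'}{\varrho_k(z)}\,I\quad\text{on }\Omega_k
\end{equation}
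for some $c'>0$. With $F_0(z)=z$ and $A_k=\wedge^pdF_k$, polarizing (\ref{preserving}) yields the identity of meromorphic functions
\begin{equation}\label{polarized}
\sum_{k=0}^m\lambda_k\,A_k(z)^t\,G_k(F_k(z),F_k(w))\,\overline{A_k(w)}=0.
\end{equation}

\subsection{Equations of the graph}

Let $\cA$ be the ring of functions on $\overline\Pi$ that are holomorphic on $\Pi$ and extend smoothly to the ambient space. It is closed under differentiation.

\begin{proposition}\label{equations}
There is $f=(f_1,\ldots,f_{mn})\in\cA^{mn}$ such that $f$ vanishes on the graph of $F$, while $\Delta=\det(\p f/\p Z')$ does not vanish identically on it.
\end{proposition}

{\noindent \bf Proof of Proposition:}
Let $E$ be the space of $m$-tuples $A=(A_1,\ldots,A_m)$ of square matrices of size $\binom np$, and put $A_0=I$. Let $\cB$ be the ring of polynomials in the entries of $A$ with coefficients in $\cA$. Consider the lifted graph
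$$\Sigma=\{(z,F(z),\wedge^pdF_1(z),\ldots,\wedge^pdF_m(z)):z\in U\}\subset\Pi\times E.$$
Let $\cI\subset\cB$ be the ideal of the functions vanishing on $\Sigma$. It is prime because $U$ is connected. Let $V\subset\Pi\times E$ be the common zero set of $\cI$.

We first show that $V$ lies in a sphere bundle. For $x=(Z,A)$ and $\tilde x=(\tilde Z,\tilde A)$ in $\Pi\times E$, put
$$H(x,\tilde x)=\prod_{k=0}^mK_k(Z_k,\tilde Z_k)^{2p}\cdot\sum_{k=0}^m\lambda_k\,A_k^t\,G_k(Z_k,\tilde Z_k)\,\overline{\tilde A_k}.$$
For fixed $\tilde x$ the entries of $H(\cdot,\tilde x)$ belong to $\cB$, by Theorem \ref{kernel} (i). Moreover $H(\tilde x,x)$ is the conjugate transpose of $H(x,\tilde x)$. By (\ref{polarized}), $H$ vanishes on $\Sigma\times\Sigma$. It therefore vanishes on $V\times\Sigma$, hence on $\Sigma\times V$, and hence on $V\times V$. Taking $\tilde x=x$, we obtain
\begin{equation}\label{sphere}
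\sum_{j=1}^m\lambda_j\,A_j^t\,G_j(Z_j,Z_j)\,\overline{A_j}=G_0(z,z)\quad\text{on }V.
\end{equation}

Fix $z\in D$ and let $V_z$ be the fiber of $V$ over $z$. It is a closed analytic subset of $\Omega_1\times\cdots\times\Omega_m\times E$. By (\ref{lower}) and (\ref{sphere}), $|A_j|^2\leq C\varrho_j(Z_j)$ on $V_z$. Thus, with $\Xi=\prod_{j}\det A_j$, the sets $V_z\cap\{|\Xi|\geq\epsilon\}$ are compact for all $\epsilon>0$. On an irreducible component of $V_z$ where $\Xi\not\equiv0$, the function $|\Xi|$ attains its maximum and so is constant. Such a component is compact, and hence is a point. We have proved:
\begin{equation}\label{isolated}
\text{every point of $V$ with $\Xi\neq0$ is isolated in its fiber over $D$.}
\end{equation}

Now let $\cI_0=\cI\cap\cA$, and let $L_0\subset L$ be the fraction fields of $\cA/\cI_0\subset\cB/\cI$. Suppose the proposition is false. Then the vectors $\p f/\p Z'$, $f\in\cI_0$, span a proper subspace of $L_0^{mn}$. Clearing denominators, we find $b\in\cA^{mn}$, with some entry not in $\cI_0$, such that the vector field $b\cdot\p/\p Z'$ maps $\cI_0$ into itself. It induces a derivation of $L_0$. Since the characteristic is zero, this extends to a derivation $d$ of $L$. Write the images under $d$ of the entries of $A$ as $a/e$, where $e\in\cB\setminus\cI$ and $a$ has entries in $\cB$. Put
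$$\mathcal X=e\,b\cdot\frac{\p}{\p Z'}+a\cdot\frac{\p}{\p A}.$$
By the chain rule, the class of $\mathcal Xf$ in $L$ is $e$ times $d$ of the class of $f$, for every $f\in\cB$. Hence $\mathcal X\cI\subset\cI$.

Choose $x\in\Sigma$ with $\mathcal X(x)\neq0$ and $\Xi(x)\neq0$. This is possible because the $F_j$ have full rank. For $f\in\cI$ all the functions $\mathcal X^\nu f$ vanish at $x$, so the integral curve of $\mathcal X$ through $x$ lies in $V$. The curve is nonconstant and $z$ is constant on it. This contradicts (\ref{isolated}).
\endpf

\subsection{Continuation to the boundary}

Fix $f$ and $\Delta$ as in Proposition \ref{equations}. Suppose that $\{f=0\}$ is written as a graph $Z'=F(z)$ near a point of $\Pi$ where $\Delta\neq0$. By Cramer's rule, $\det dF_j=\Delta_j/\Delta^n$ for certain $\Delta_j\in\cA$ that do not depend on the point. Put
$$\Phi=\Delta\,\Delta_1\cdots\Delta_m\in\cA .$$
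This function does not vanish identically on the graph of $F$. Shrinking $U$, we may assume that it has no zero there.

Let $W$ be the connected component of $\{Z\in\Pi:f(Z)=0,\ \Phi(Z)\neq0\}$ that contains the graph. It is a complex manifold and each $\pi_k:W\rightarrow\Omega_k$ is locally biholomorphic. We keep the notation $F_j$ for the local branches $\pi_j\circ\pi_0^{-1}$. By analytic continuation, (\ref{preserving}) holds on $W$ and (\ref{polarized}) holds on $W\times W$. Put
$$\widehat W=\overline W\cap\{\Phi\neq0\},\qquad bW=\widehat W\setminus W,$$
where the closure is taken in $\overline\Pi$. The sets $\widehat W\cap\{|\Phi|\geq\epsilon\}$ are compact.

\begin{lemma}\label{manifold}
$\widehat W$ is a smooth manifold with boundary $bW$, and $\pi_0:\widehat W\rightarrow\overline D$ is a local diffeomorphism of manifolds with boundary. The branches $F_j$ are smooth on $\widehat W$ and have invertible differentials.
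\end{lemma}

{\noindent \bf Proof of Lemma:}
Let $x\in\widehat W$, and extend $f$ smoothly. The differential of $f$ in $Z'$ at $x$ is complex linear and invertible. So near $x$ the zero set of $f$ is a smooth graph $Z'=\tilde F(z)$ over a neighborhood $B$ of $\pi_0(x)$. We may assume that $B\cap D$ is connected and that $\Phi\neq0$ on this graph.

The set $S$ of all $z\in B\cap D$ with $(z,\tilde F(z))\in W$ is nonempty and open. Let $z\in B\cap D$ be a limit of points of $S$. By continuity $d\tilde F_j(z)$ is invertible. By (\ref{preserving}) the forms $\tilde F_j^*\theta_j$ are bounded on $S$ near $z$. It follows from (\ref{lower}) that $\tilde F_j(z)\notin\p\Omega_j$ for all $j$, so that $z\in S$. Thus $S=B\cap D$, and near $x$ the set $\widehat W$ is the graph of $\tilde F$ over $B\cap\overline D$. The differentials are invertible because $\det d\tilde F_j=\Delta_j/\Delta^n$ on $S$.
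\endpf

\begin{lemma}\label{maximum}
Let $k\in\{0,\ldots,m\}$ satisfy $\pi_k(bW)\subset\p\Omega_k$, and let $s\geq1$. Let $h(x_1,\ldots,x_s)$ be a holomorphic polynomial. Suppose that $h\neq0$ at some $s$-tuple of points of $W$ lying in one fiber of $\pi_k$. Then $h\neq0$ at some $s$-tuple of points of $bW$ lying in one fiber of $\pi_k$. In particular $bW\neq\emptyset$.
\end{lemma}

{\noindent \bf Proof of Lemma:}
The tuples in $W^s$ lying in one fiber of $\pi_k$ form a bounded complex manifold $M$ of dimension $n$, with no compact component. The function $|h\,\Phi(x_1)\cdots\Phi(x_s)|$ has a positive maximum on $\overline M$. By the maximum principle it is attained at a point of $\overline M\setminus M$. There all the $x_a$ lie in $\widehat W$ and one of them lies in $bW$. Their common image under $\pi_k$ is then in $\p\Omega_k$, so all of them lie in $bW$. For the last assertion take $k=0$, $s=1$ and $h=1$.
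\endpf

\section{Rigidity}

\subsection{Domains with real analytic boundary}

For $x\in bW$ put
$$P(x)=\{j\in\{1,\ldots,m\}:\pi_j(x)\in\p\Omega_j\}.$$
The next lemma holds for all smooth boundaries. Blow-up rates are compared in a similar way for balls in \cite{YZ} and \cite{Yu1}.

\begin{lemma}\label{boundary}
One has $\sum_{j\in P(x)}\lambda_j=1$ for every $x\in bW$. The set $P(x)$ is locally constant on $bW$. For $j\in P(x)$, the map $\pi_j:\widehat W\rightarrow\overline{\Omega}_j$ is a local diffeomorphism of manifolds with boundary at $x$.
\end{lemma}

{\noindent \bf Proof of Lemma:}
Work with the branches through $x$, near $z_0=\pi_0(x)$. Put $r_0=\varrho_0$, and $r_j=\varrho_j\circ F_j$ for $j\in P(x)$. The function $r_j$ is smooth up to the boundary, is positive in $D$, and vanishes at $z_0$ with nonzero differential. Hence $dr_j(z_0)$ is a positive multiple of $dr_0(z_0)$.

Choose affine coordinates $(\zeta,\tau)\in\CC^{n-1}\times\CC$ centered at $z_0$, and rescale the $r_k$, so that $dr_k(z_0)=dy$ with $y={\rm Im}\,\tau$. As $\epsilon\rightarrow0$,
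$$\epsilon^{-2}r_k(\epsilon\zeta,\epsilon^2\tau)\longrightarrow y-q_k(\zeta)$$
locally in $C^2$. Here $q_k$ is a real quadratic form. Its complex Hessian is positive definite, because $-\varrho_k$ is strictly plurisubharmonic and $dF_k(z_0)$ is invertible. Since $r_j>0$ in $D$, we have $q_j\leq q_0$.

Pull (\ref{preserving}) back by these dilations. The terms with $j\notin P(x)$ are bounded near $z_0$ and disappear in the limit. Theorem \ref{kernel} (ii) therefore gives, on $\{y>q_0\}$,
$$\big(-\sqrt{-1}\,\p\bar\p\log(y-q_0)\big)^p=\sum_{j\in P(x)}\lambda_j\big(-\sqrt{-1}\,\p\bar\p\log(y-q_j)\big)^p .$$
Evaluate both sides on $\p_\tau\wedge\p_{\zeta_1}\wedge\cdots\wedge\p_{\zeta_{p-1}}$ and its conjugate. Let $d_k>0$ be the leading principal minor of order $p-1$ of the complex Hessian of $q_k$, with $d_k=1$ if $p=1$. We obtain
$$\frac{d_0}{(y-q_0(\zeta))^{p+1}}=\sum_{j\in P(x)}\frac{\lambda_jd_j}{(y-q_j(\zeta))^{p+1}}.$$
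For fixed $\zeta$ this is an identity of rational functions of $y$ with positive coefficients. Comparing poles gives $q_j=q_0$ for all $j\in P(x)$. Hence $d_j=d_0$ and $\sum_{j\in P(x)}\lambda_j=1$.

For $x'\in bW$ near $x$ we have $P(x')\subset P(x)$ by continuity. Both sets have total weight one, so they are equal. The last assertion follows from this and Lemma \ref{manifold}.
\endpf

\medskip

{\noindent \bf Proof of Theorem \ref{main1}:}
By Lemma \ref{maximum} there is a point $x\in bW$. Let $j\in P(x)$. By Lemma \ref{boundary}, the branch $F_j$ through $x$ restricts to a smooth CR diffeomorphism between open pieces of $\p D$ and $\p\Omega_j$. By Theorem \ref{NS} it extends to a biholomorphism $g_j:D\rightarrow\Omega_j$. Since $W$ is connected, $\pi_j=g_j\circ\pi_0$ on $W$. In particular $g_j$ extends the original map $F_j$, and $F_j^*\theta_j=\theta_0$.

As $\sum_{j\in P(x)}\lambda_j=1$, equation (\ref{preserving}) reduces to $\sum_{j\notin P(x)}\lambda_jF_j^*\theta_j=0$. Each term of this sum is positive at a generic point. Therefore $P(x)=\{1,\ldots,m\}$.
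\endpf

\subsection{Domains with smooth boundary}

Fix $\delta>0$ such that Theorem \ref{kernel} (iii) holds for all the domains $\Omega_k$.

\begin{lemma}\label{pairs}
Let $x,x'\in bW$ satisfy $\pi_k(x)=\pi_k(x')$ for some $k\in\{0\}\cup P(x)$. Assume that we are in case (a) or (c) of Theorem \ref{main2}, or that $|x-x'|<\delta$. Then $P(x)=P(x')$, and $\pi_l(x)=\pi_l(x')$ for all $l\in\{0\}\cup P(x)$.
\end{lemma}

{\noindent \bf Proof of Lemma:}
By Lemmas \ref{manifold} and \ref{boundary}, there is a diffeomorphism $\sigma$ from a neighborhood of $x$ in $\widehat W$ onto a neighborhood of $x'$ with $\pi_k\circ\sigma=\pi_k$. It is holomorphic in the interior. Let $Q$ be the set of $l\in\{0\}\cup P(x)$ for which $\pi_l\circ\sigma\equiv\pi_l$ near $x$. Then $k\in Q$.

If $l\in\{0\}\cup P(x)$ is not in $Q$, then $\pi_l\circ\sigma-\pi_l$ cannot vanish on an open piece of $bW$, by boundary uniqueness. If $l\notin\{0\}\cup P(x)$, then $\pi_l(x)$ is an interior point of $\Omega_l$. So we can choose $\xi_0\in bW$, arbitrarily close to $x$, such that
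$$(\pi_l(\xi_0),\pi_l(\sigma\xi_0))\notin\Delta_{\Omega_l}\qquad\text{for all }l\in\{0,\ldots,m\}\setminus Q.$$
By Theorem \ref{kernel} and the hypothesis, $G_l$ is bounded near each of these pairs.

Evaluate (\ref{polarized}) at $(\xi,\sigma\xi)$, for $\xi\in W$ near $\xi_0$. Multiply on the right by the conjugate of $\wedge^pd\sigma$, computed in the coordinate $\pi_0$. The term with index $l\in Q$ becomes the matrix of $\lambda_l\pi_l^*\theta_l$ at $\xi$, and the other terms stay bounded. Thus
$$\sum_{l\in Q}\lambda_l\,\pi_l^*\theta_l=O(1)\qquad\text{as }\xi\rightarrow\xi_0 .$$
For $l\in Q$ the quotient $(\varrho_l\circ\pi_l)/(\varrho_0\circ\pi_0)$ is smooth and positive near $\xi_0$. So Theorem \ref{kernel} (ii) gives $\pi_l^*\theta_l=(1+o(1))\pi_0^*\theta_0$, and this form is unbounded. Hence $\sum_{l\in Q}\lambda_l=0$.

Now $Q$ is nonempty, $\lambda_0=-1$, and $P(x)$ has total weight one. This forces $Q=\{0\}\cup P(x)$. It follows that $P(x)\subset P(x')$, and equality holds by Lemma \ref{boundary}.
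\endpf

\begin{lemma}\label{descent}
Assume (a), (b) or (c). If $x,x'\in bW$ and $\pi_0(x)=\pi_0(x')$, then $P(x)=P(x')$ and $\pi_j(x)=\pi_j(x')$ for all $j\in P(x)$.
\end{lemma}

{\noindent \bf Proof of Lemma:}
Cases (a) and (c) are covered by Lemma \ref{pairs}. In case (b) we use Calabi's diastasis \cite{Ca}. Put
$$\psi(z,w)=\frac{|K_D(z,w)|^2}{K_D(z,z)K_D(w,w)}.$$
Then $\psi\leq1$, with equality only for $z=w$. Equation (\ref{preserving}) implies
$$\psi(\pi_0\xi,\pi_0\xi')=\prod_{j=1}^m\psi(\pi_j\xi,\pi_j\xi')^{\lambda_j}$$
near the diagonal of $W\times W$. Both sides are real analytic on the connected set where none of the kernels vanishes, and they are continuous everywhere. So the identity holds on $W\times W$. If $\pi_0\xi=\pi_0\xi'$, every factor on the right equals one, and $\xi=\xi'$. Thus $\pi_0$ is injective on $W$. By Lemma \ref{manifold} it is injective on $\widehat W$.
\endpf

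\medskip

It remains to cross the set where $\Phi$ vanishes. The argument below is related to Rad\'o's theorem for CR functions \cite{RS}.

\begin{lemma}\label{trace}
Assume (a), (b) or (c). Then $P(x)$ is independent of $x\in bW$. Moreover there is a function $T\in C^1(\overline D)$, holomorphic in $D$ and not identically zero, which vanishes outside $\pi_0(\widehat W)$.
\end{lemma}

{\noindent \bf Proof of Lemma:}
At a point of $\widehat W$ with $|\Phi|\geq\epsilon$, the inverse of $\p f/\p Z'$ has norm at most $C/\epsilon$. Consequently the first derivatives of the branches are at most $C/\epsilon$ there. By Taylor's formula, two such points in one fiber of $\pi_0$ are at distance at least $\epsilon/C$. So a fiber contains at most $C\epsilon^{-2mn}$ of them.

For an integer $N\geq 2mn+3$ define
$$T_N(z)=\sum_{x\in\widehat W,\ \pi_0(x)=z}\Phi(x)^N,\qquad z\in\overline D.$$
Let $\chi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $T_{N,\nu}$ be the sum obtained by inserting the factor $\chi(2^\nu|\Phi(x)|)$. It is smooth on $\overline D$, because the summand has compact support in $\widehat W$. Only points with $|\Phi|$ comparable to $2^{-\nu}$ contribute to $T_{N,\nu+1}-T_{N,\nu}$ or to $\bar\p T_{N,\nu}$. The estimates above therefore give
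$$\|T_{N,\nu+1}-T_{N,\nu}\|_{C^1}+\|\bar\p T_{N,\nu}\|_{C^0}\leq C_N\,2^{-\nu(N-2-2mn)}.$$
Hence $T_N\in C^1(\overline D)$, and $T_N$ is holomorphic in $D$.

Fix $x_0\in bW$ and let $\Lambda=\{x\in bW:P(x)=P(x_0)\}$. It is open and closed in $bW$. By Lemma \ref{descent} it is a union of fibers of $\pi_0$. We can choose $N$ with $T_N(\pi_0x_0)\neq0$. Indeed, let $a_i$ be the values of $\Phi$ on the fiber of $x_0$, and let $N_0=2mn+3$. Then
$$\sum_{N\geq N_0}T_N(\pi_0x_0)\,t^{N-N_0}=\sum_i\frac{a_i^{N_0}}{1-a_it},$$
and the right side has a pole at each $1/a_i$. Put $T=T_N$ for such an $N$.

Restricting the sum to $\Lambda$ defines, by the same estimates, a CR function $S$ of class $C^1$ on $\p D$. It equals $T$ on $\pi_0(\Lambda)$ and is zero elsewhere. The boundary $\p D$ is connected, since $D$ is pseudoconvex and $n\geq2$. By the Hartogs-Bochner theorem, $S$ extends holomorphically to $D$. We have $S(S-T)=0$ on $\p D$, hence on $D$. As $S\not\equiv0$, it follows that $S=T$. Thus $T$ vanishes on the open subset $\pi_0(bW\setminus\Lambda)$ of $\p D$. By boundary uniqueness this subset is empty.
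\endpf

\medskip

{\noindent \bf Proof of Theorem \ref{main2}:}
Write $P$ for the common value of $P(x)$, and fix $j\in P$. Let $D^*=\{z\in D:T(z)\neq0\}\subset\pi_0(W)$.

We first extend $F_j$ to $D$. Apply Lemma \ref{maximum} with $k=0$ and $s=2$ to the coordinates of $\pi_j(x_1)-\pi_j(x_2)$. By Lemma \ref{descent}, we conclude that $\pi_j$ is constant on the fibers of $\pi_0$ in $W$. So $F_j$ is a well defined bounded holomorphic map on $\pi_0(W)$, and it extends across $\{T=0\}$ to $D$. The maximum principle for $-\varrho_j\circ F_j$ shows that $F_j(D)\subset\Omega_j$. The map $F_j$ is locally biholomorphic on $D^*$. If $z\in\p D$ and $T(z)\neq0$, then $z\in\pi_0(bW)$, and so $F_j$ tends to a point of $\p\Omega_j$ at $z$.

Next we bound the fibers of $F_j|_{D^*}$. Suppose that one of them contains $s$ distinct points. Lift these points to $W$, and apply Lemma \ref{maximum} with $k=j$ to $h=\prod_{a<b}\ell(\pi_0x_a-\pi_0x_b)$, where $\ell$ is a generic linear form. We obtain $x_1,\ldots,x_s\in bW$ with the same image under $\pi_j$ and distinct images under $\pi_0$. In cases (a) and (c), Lemma \ref{pairs} gives $s=1$. In case (b) it gives $|x_a-x_b|\geq\delta$ for $a\neq b$, so $s$ is bounded because $\overline\Pi$ is compact.

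We now prove that $F_j:D\rightarrow\Omega_j$ is proper. Let $s$ be the largest cardinality of a fiber of $F_j|_{D^*}$. Let $\Omega'\subset\Omega_j$ be the open set of points $w$ having $s$ preimages $z_1(w),\ldots,z_s(w)$ in $D^*$. Put $R(w)=\prod_aT(z_a(w))$ on $\Omega'$, and $R=0$ on $\Omega_j\setminus\Omega'$.

Suppose that $w_\nu\in\Omega'$ tends to $w\in\Omega_j$ and that $|R(w_\nu)|\geq\epsilon$. Then $|T|$ is bounded below on the preimages. By the boundary behavior found in the first step, they subconverge to points of $D^*$. These limits are distinct because $F_j$ is locally injective on $D^*$, so $w\in\Omega'$. Thus $R$ is continuous. By Rad\'o's theorem $R$ is holomorphic, and $\Omega_j\setminus\Omega'$ is a proper analytic subset.

The negative plurisubharmonic function $v(w)=\max_a\big(-\varrho_0(z_a(w))\big)$ on $\Omega'$ therefore extends to $\Omega_j$. The extension is negative by the maximum principle. We have $\varrho_0\geq-v\circ F_j$ on the dense set $D^*\cap F_j^{-1}(\Omega')$. Since $v$ is locally bounded above by negative constants, $F_j$ is proper. Its degree is $s$.

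In cases (a) and (c) the degree is one, so $F_j$ is biholomorphic. In case (b), $F_j$ is an automorphism by Theorem \ref{Pin}. Hence $F_j^*\theta_j=\theta_0$ for all $j\in P$. As in the proof of Theorem \ref{main1}, it follows that $P=\{1,\ldots,m\}$.
\endpf

\subsection{Correspondences on arbitrary bounded domains}

The proof of Theorem \ref{main3} does not use the preceding sections. We identify holomorphic $n$-forms with functions and write $A^2(D_i)$ for the Bergman spaces.

\medskip

{\noindent \bf Proof of Theorem \ref{main3}:}
Lift the $\phi_j$ to holomorphic maps $F_j:U\rightarrow D_2$ on a small ball $U\subset D_1$, and put $J_j=\det dF_j\not\equiv 0$. Polarizing (\ref{measure}) gives
\begin{equation}\label{kernels}
\sum_{j=1}^mJ_j(z)\,K_{D_2}(F_j(z),F_j(w))\,\overline{J_j(w)}=\lambda K_{D_1}(z,w),\qquad z,w\in U.
\end{equation}
Every summand is a positive semidefinite kernel, and so each of them is dominated by $\lambda K_{D_1}$. By Aronszajn's inclusion theorem \cite{Ar}, for every $\eta\in A^2(D_2)$ the function $J_j\cdot(\eta\circ F_j)$ is the restriction to $U$ of an element $C_j\eta\in A^2(D_1)$, and $\|C_j\eta\|^2\leq\lambda\|\eta\|^2$.

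Let $W_j$ be the normalization of the irreducible component of the preimage of $Y$ in $D_1\times D_2$ that contains the graph of $F_j$. It is a connected unramified covering of the normalization of $Y$. Each projection $p_i:W_j\rightarrow D_i$ is an unramified covering followed by a finite surjective map. So $p_i$ has a degree, possibly infinite, and it is proper when the degree is finite.

Let $w_1,\ldots,w_n$ be the coordinate functions on $D_2$. By the identity theorem,
$$\big((C_j1)\circ p_1\big)\cdot(w_a\circ p_2)=(C_jw_a)\circ p_1\qquad\text{on }W_j .$$
Hence $p_1$ has degree one and is biholomorphic. Thus $F_j$ extends to the holomorphic map $p_2\circ p_1^{-1}:D_1\rightarrow D_2$. If $k_j$ is its degree, then
$$k_j\,{\rm vol}(D_2)=\int_{D_1}|J_j|^2\,dV=\|C_j1\|^2<\infty .$$
Therefore $k_j$ is finite and $F_j$ is proper.

As in Bell's transformation formula \cite{Be}, a change of variables shows that the adjoint of $C_j$ is the trace
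$$(C_j^*\eta)(w)=\sum_{F_j(z)=w}\frac{\eta(z)}{J_j(z)}.$$
On a small generic ball we therefore have
$$C_jC_j^*\eta=\sum_\sigma\det(d\sigma)\cdot(\eta\circ\sigma),$$
where $\sigma$ runs over the $k_j$ local biholomorphisms with $F_j\circ\sigma=F_j$. On the other hand $C_j^*K_{D_1}(\cdot,w)=\overline{J_j(w)}\,K_{D_2}(\cdot,F_j(w))$, so (\ref{kernels}) says that $\sum_jC_jC_j^*=\lambda\,{\rm Id}$. Collecting equal maps $\sigma$, we get
$$\sum_\sigma n_\sigma\det(d\sigma)\cdot(\eta\circ\sigma)=\lambda\eta\qquad\text{for all }\eta\in A^2(D_1),$$
where the $\sigma$ are now distinct and the $n_\sigma$ are positive integers.

Choose a point at which these maps take distinct values. Polynomials belong to $A^2(D_1)$ and can be prescribed arbitrarily on a finite set. Hence only the identity map occurs in the sum. So all $k_j$ equal one and $\lambda=m$.

Thus $g=F_1$ is a biholomorphism, and $Y$ is the image of its graph. The normalization of $Y$ is $D_1/(\Gamma_1\cap g^{-1}\Gamma_2g)$. Both projections are finite, so the two groups are commensurable.
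\endpf

\begin{remark}
The assumption $n\geq2$ is necessary in Theorems \ref{main1} and \ref{main2}. Mok's root embeddings of the disc into polydiscs \cite{Mo3} satisfy (\ref{preserving}), and their components are not automorphisms. In the proofs, it enters through Theorems \ref{NS} and \ref{Pin} and the Hartogs-Bochner theorem.
\end{remark}

\begin{remark}
Theorem \ref{main3} applies to all reducible bounded symmetric domains and, through the Bers embedding, to Teichm\"uller spaces.
\end{remark}

\begin{remark}
We have not settled the local problem for $\theta=\omega^p$ on every smooth strongly pseudoconvex domain. Section 3 and Lemma \ref{boundary} hold in that generality. What remains is the case where one of the Bergman kernels has zeros and neither Theorem \ref{main1} nor Theorem \ref{main2} (b) applies. Such zeros give poles of $G_l$ that the proof of Lemma \ref{pairs} does not control.
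\end{remark}

\end{document}
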